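# Two Golden Rules in the Spectroscopy of a Fermi Gas with Long-Lived Quasiparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectroscopy of quantum matter rests on Fermi's golden rule (FGR). The usual evidence that FGR applies is a small signal proportional to both pulse duration and drive power. We show that this evidence is insufficient when the spectral line consists of long-lived quasiparticles, as in a cold Fermi superfluid. We analyze radio-frequency outcoupling to all orders in the pulse area, in a quasiparticle description that includes Pauli blocking and the shift and broadening caused by the transfer itself. FGR ends at $t_\times=\max(1/\Omega,\gamma_0/\Omega^2)$, where $\Omega$ and $\gamma_0$ are the quasiparticle Rabi frequency and decay rate. The transferred fraction at that time can be arbitrarily small. Beyond $t_\times$ the signal is again proportional to time and power, but the rate is reduced by a factor $\Phi<1$, which we determine exactly from one complex interaction parameter. A logarithmic sum over the final momentum distribution recovers the true FGR rate on both sides of $t_\times$. It obeys FGR exactly for $\Omega\le\gamma_0/2$, and its first deviation defines a sharp onset of Rabi oscillations.

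---

A spectroscopic measurement counts transferred particles, and FGR converts that count into an equilibrium spectral function. The conversion requires a pulse long enough to resolve the line and weak enough not to alter it. In a many-body system the second requirement is hard to assess, because every transferred particle leaves an excitation that changes the response of the others.

Chen *et al.* [1] recently charted this problem in a unitary Fermi gas. As a function of the pulse duration $t$ and Rabi frequency $\Omega_0$, they found a quadratic regime, an FGR regime extending to a transfer fraction $\alpha\approx0.1$, and a non-perturbative regime. They proposed that this diagram carries over to any spectrum consisting of one peak of width $\Gamma_0$. They left open the weak-drive dynamics at long times and the calculation of the threshold for Rabi oscillations. Later work on impurities related the thermalized final state to the linear spectrum [2] and corrected saturated spectra with a fitted function [3]. An earlier treatment of the superfluid beyond linear response used an approximate resummation [4].

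Several relevant mechanisms are known from other fields. A narrow-band drive burns a hole in an inhomogeneous line [5]. Excitations shift and broaden optical transitions in semiconductors [6], and self-generated fields control the relaxation of molecular magnets [7].

Here we determine the weak-drive diagram when these mechanisms act together on a line of long-lived quasiparticles. We locate the boundary of FGR from both sides and show that the spectrum alone does not fix it. Beyond the boundary we find a second golden rule and calculate its rate. We then give an observable from which the boundary is absent.

The setting is that of Ref. [1], with $\hbar=1$. A uniform gas of $\uparrow$ and $\downarrow$ fermions starts in equilibrium. A field of detuning $\omega$ couples $\downarrow$ to an empty, noninteracting state $\mathrm o$ without changing the momentum. The transfer fraction is $\alpha=N_\downarrow^{-1}\sum_{\mathbf k}n_{\mathbf k}$, where $n_{\mathbf k}$ is the occupation of the outcoupled mode $\mathbf k$.

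We make three assumptions:

1. Near resonance, mode $\mathbf k$ couples to a single quasiparticle pole with transition frequency $\omega_k$, residue $Z$ and full width $\gamma_0$.
2. The gas is cold, so the occupation of that quasiparticle state by thermal or rescattered excitations is negligible.
3. The excitations left in the gas displace $\omega_k+i\gamma_0/2$ by $\kappa\alpha$, with constant $\kappa$. This is first order in their density. Collisions with them give $\operatorname{Im}\kappa>0$.

We consider narrow poles: $\gamma_0$, $\Omega_0$, $1/t$ and $|\kappa|\alpha$ are all small compared with $\Gamma_0$. The linewidth then comes from the dispersion of $\omega_k$, and the density of resonant modes $D=N_\downarrow^{-1}\sum_{\mathbf k}\delta(\omega-\omega_k)$ can be treated as constant. The zero-temperature superfluid motivates this regime, since its quasiparticles are undamped in a range around the minimum of their dispersion [8].

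Label the modes by $x=\omega-\omega_k$ and set $\Omega=\sqrt Z\,\Omega_0$. The Dyson equation then reduces to (Supplementary Sec. I)

$$
i\dot a=\frac\Omega2\,b,\qquad i\dot b=[x-z(t)]\,b+\frac\Omega2\,a,\qquad n(x,t)=1-|a|^2, \tag{1}
$$

with $a=1$ and $b=0$ at $t=0$. The modes are coupled through

$$
z(t)=\frac{i\gamma_0}{2}+\zeta A(t),\qquad A(t)=\int_{-\infty}^{\infty}n(x,t)\,dx,\qquad \alpha=DA. \tag{2}
$$

The interaction enters through the dimensionless parameter $\zeta=D\kappa\equiv g+ih$, with $h>0$. The FGR rate is $\lambda=\pi D\Omega^2/2$. Equations (3)–(10) below are proved from Eqs. (1) and (2) without further approximation.

We begin with the boundary of FGR. For every $\zeta$ and at all times (Sec. II),

$$
0\le 1-\frac{\alpha}{\lambda t}\le\min\left\{\frac{\Omega^2t^2}{9},\ \frac{\Omega^2t}{4\gamma_0}\right\}. \tag{3}
$$

FGR therefore holds for $t\ll t_\times$, where

$$
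t_\times=\max\left(\frac1\Omega,\frac{\gamma_0}{\Omega^2}\right),\qquad \lambda t_\times=\frac\pi2D\max(\Omega,\gamma_0). \tag{4}
$$

Near the peak of the line $D\sim1/\Gamma_0$, so the transfer at $t_\times$ is of order $\max(\Omega,\gamma_0)/\Gamma_0$. Extrapolating to $\gamma_0\sim\Gamma_0$ gives the criterion $\alpha\ll1$ of Ref. [1]. For long-lived quasiparticles the transfer at $t_\times$ is far smaller.

Our central result concerns the other side of this boundary. As $t/t_\times\to\infty$, uniformly in $\gamma_0/\Omega$ (Sec. III),

$$
\frac{\alpha}{\lambda t}\longrightarrow\Phi(\zeta)=\frac1{\pi u}. \tag{5}
$$

Here $u$ is the unique positive solution of

$$
\int_{-\infty}^{\infty}\left[1-e^{-u\ell(y)}\right]dy=1,\qquad \ell(y)=\int_0^1\frac{hs\,ds}{(y-gs)^2+h^2s^2}. \tag{6}
$$

The factor $\Phi$ is independent of $\Omega$ and $\gamma_0$, and satisfies $\frac2\pi\arctan(2h)\le\Phi<1$. Since $\Phi<1$, FGR does fail beyond $t_\times$, so Eq. (4) is the true boundary up to constants that depend only on $\zeta$.

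The linear growth comes from a balance. Pauli blocking shuts off the resonant modes, while the excitations already created shift and broaden the resonance onto fresh ones. The occupied region widens in proportion to $t$ and approaches the self-similar profile $n=1-e^{-u\ell(x/A)}$. A fixed fraction $1-\Phi$ of the transfer stays blocked, however small $\alpha$ is.

Two cases can be solved in closed form (Sec. IV). For pure broadening, $g=0$, the solution is parametrized by $\nu>0$:

$$
h=\frac{\Gamma(\nu)}{2\sqrt\pi\,\Gamma(\nu+\frac12)},\qquad \Phi=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu+1)}. \tag{7}
$$

For example, $h=1/2$ gives $\Phi=2/\pi$, and $h=1/\pi$ gives $\Phi=1/2$. In the limit of a pure shift,

$$
\lim_{h\to0}\Phi=\begin{cases}0,&|g|\le1,\\[4pt] \dfrac{-1}{|g|\ln(1-1/|g|)},&|g|>1.\end{cases} \tag{8}
$$

This limit has a transition at $|g|=1$. Above it, the resonance sweeps itself through the line and leaves behind the Landau–Zener occupation $1/|g|$, in a manner reminiscent of self-chirping plasma waves [9].

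In the zero-temperature unitary gas, scale invariance makes $\zeta$, and hence $\Phi$, a universal function of $\omega/E_{\mathrm F}$. A mean-field estimate gives $g\approx-0.5$ over a broad range of momenta (Sec. VI).

Equation (5) affects how spectra are validated. Data taken entirely beyond $t_\times$ are linear in $t$ and in $\Omega_0^2$, and they collapse when divided by $\Omega_0^2$. They nevertheless yield $\Phi\lambda$ instead of $\lambda$. Lowering the power at a fixed signal $\alpha\gg D\gamma_0$ converges to this wrong value. Lowering it at a fixed pulse area, as was done in Ref. [1], is safer: for $\Omega_0t=2\pi/5$, Eq. (3) limits the relative error to $0.18Z$, whatever $\gamma_0$ is.

The error can be removed by resolving the momentum of the outcoupled atoms [10]. Define

$$
\tilde\alpha=-\frac1{N_\downarrow}\sum_{\mathbf k}\ln(1-n_{\mathbf k}).
$$

The trace identity of Zakharov and Shabat [11] extends to the damped, self-consistent problem (Sec. V):

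$$
\tilde\alpha=\lambda t-4\pi D\sum_j|\operatorname{Im}x_j|, \tag{9}
$$

where $x_j$ are the zeros of $a(x,t)$ in the lower half of the complex $x$ plane. In particular $\alpha\le\tilde\alpha\le\lambda t$. We prove further that

$$
\begin{aligned}
&\tilde\alpha=\lambda t &&\text{for all }t,\text{ if }\Omega\le\gamma_0/2,\\
&\tilde\alpha/\lambda t\to1 &&\text{as }t/t_\times\to\infty,\text{ for every }\Omega .
\end{aligned} \tag{10}
$$

Thus $\tilde\alpha$ measures the true FGR rate without fitted parameters or knowledge of $\zeta$. The ratio $\alpha/\tilde\alpha$ measures $\Phi$ from the same data.

Equation (9) also gives a sharp meaning to the onset of Rabi oscillations. A zero can enter the lower half plane only through the real axis, where it means that some mode has completed a Rabi flop and reached $n_{\mathbf k}=1$. The logarithmic rule is exact until that happens. The threshold drive obeys

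$$
\Omega_{0,\mathrm{thres}}\ge\frac{\gamma_0}{2\sqrt Z}
$$

for every $\zeta$, with equality as $\zeta\to0$. This value is the familiar critical damping of one mode, and the bound shows that no self-induced shift or broadening can lower it.

Inserting $\gamma_0=\Gamma_0$ and $Z=0.70$ gives $0.60\,\Gamma_0$, compared with the measured $0.7(2)\,\Gamma_0$ [1]. The comparison is only indicative, because that measurement involves large transfer and probably lies outside the narrow-pole regime.

Table I collects the resulting diagram for $D\sim1/\Gamma_0$ and $|\zeta|\sim1$.

**Table I.** Weak-drive response of a line of long-lived quasiparticles. The first row is from Ref. [1].

| Regime | Duration | $\alpha$ | $\tilde\alpha$ |
|---|---|---|---|
| Quadratic | $t\ll1/\Gamma_0$ | $\propto\Omega_0^2t^2$ | $\approx\alpha$ |
| FGR | $1/\Gamma_0\ll t\ll t_\times$ | $\lambda t$ | $\lambda t$ |
| Crossover | $t\sim t_\times$ | $<\lambda t$ | $\lambda t$ if $\Omega\le\gamma_0/2$ |
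| Second golden rule | $t_\times\ll t\ll1/\lambda$ | $\Phi\lambda t$ | $\lambda t$ |

In summary, the region of small transfer contains two golden rules with different rates. Their boundary is set by the quasiparticle lifetime, so two gases with the same spectrum can have different response diagrams. The logarithmic transfer follows FGR on both sides of this boundary.

These results are conditional on assumptions 1–3, which we have not proved for the unitary gas. We have not calculated $h$ microscopically, and we do not treat an incoherent spectral background or transfer fractions of order one. The gas of Ref. [1] was close to its critical temperature, where $\gamma_0$ may be comparable to $\Gamma_0$, so our results do not conflict with its data. A colder gas would allow a direct test by comparing $\alpha$ with $\tilde\alpha$ at large pulse area.

---

# Supplementary information

We write $r=\Omega^2/4$, $\Lambda=2\pi r=\lambda/D$, $\eta_0=\gamma_0/2$ and $\eta(t)=\operatorname{Im}z=\eta_0+hA$. The norms $\|\cdot\|$ and $\|\cdot\|_1$ are the $L^2$ and $L^1$ norms over real $x$.

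## I. Reduction of the many-body problem

In the rotating-wave approximation,

$$
\hat H=\hat H_{\mathrm S}+\sum_{\mathbf k}(\epsilon_k-\omega)\,\hat c^\dagger_{\mathrm o\mathbf k}\hat c_{\mathrm o\mathbf k}+\frac{\Omega_0}2\sum_{\mathbf k}\left(\hat c^\dagger_{\mathrm o\mathbf k}\hat c_{\downarrow\mathbf k}+\mathrm{h.c.}\right),
$$

where $\hat H_{\mathrm S}$ describes the interacting gas and $\epsilon_k$ is the kinetic energy. Since $\mathrm o$ is noninteracting, its self-energy is exactly $(\Omega_0^2/4)\mathcal G_{\mathbf k}$. Here $\mathcal G_{\mathbf k}$ is the $\downarrow$ propagator of the driven gas, irreducible with respect to the line $(\mathrm o,\mathbf k)$.

Measure frequencies from $\epsilon_k-\omega$, and let $a(t,s)=iG^{R}_{\mathrm{oo}}(t,s)$. For an initially empty mode, the Dyson and Keldysh equations [12] read

$$
i\partial_ta(t,s)=\frac{\Omega_0^2}4\int_s^t\mathcal G^R(t,t')\,a(t',s)\,dt',
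$$

$$
1-n_{\mathbf k}=|a(t,0)|^2+\frac{\Omega_0^2}4\int_0^t\!\!\int_0^ta(t,t_1)\,i\mathcal G^>(t_1,t_2)\,a^*(t,t_2)\,dt_1dt_2 .
$$

Assumption 1 means that

$$
\mathcal G^R(t,t')=-iZ\exp\left[-i\int_{t'}^t(x-z)\right].
$$

Assumption 2 means that $\mathcal G^>$ vanishes at the resonant frequencies, which removes the double integral. It requires that excitations can scatter out of the resonant shell, so we exclude resonance at the very minimum of the dispersion.

Setting $a(t)=a(t,0)$ and

$$
b(t)=-\frac{i\Omega}{2}\int_0^te^{-i\int_{t'}^t(x-z)}\,a(t')\,dt'
$$

gives Eq. (1).

Assumption 3 is the impact approximation of line-broadening theory [13]. Each dilute excitation adds its forward-scattering amplitude to the self-energy, and the imaginary part is a collision rate. Replacing $N_\downarrow^{-1}\sum_{\mathbf k}$ by $D\int dx$ gives $\kappa\alpha=\zeta A$, and hence Eq. (2).

## II. An exact identity and the boundary of FGR

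First let $z(t)$ be any continuous function with $\eta\ge0$. For complex $x$, Eq. (1) gives

$$
\partial_t(|a|^2+|b|^2)=-2(\eta-\operatorname{Im}x)\,|b|^2. \tag{S1}
$$

Hence $|a|^2+|b|^2\le1$ for $\operatorname{Im}x\le0$.

Expand $a$ in its Dyson series and group the terms by the total time $\sigma$ spent in the amplitude $b$. This gives

$$
a(x,t)=1+\int_0^tk(\sigma,t)\,e^{-ix\sigma}d\sigma,\qquad k(0,t)=-rt. \tag{S2}
$$

The term of order $r^j$ in $k$ is bounded by $r^j\sigma^{j-1}(t-\sigma)^j/[(j-1)!\,j!]$. The series therefore converges, and $k$ is continuous.

Write $n=-2\operatorname{Re}(a-1)-|1-a|^2$ and integrate over $x$ with a factor $e^{-\varepsilon|x|}$. As $\varepsilon\to0$, the first term tends to $-2\pi k(0,t)=\Lambda t$. Therefore

$$
A(t)=\Lambda t-\|1-a\|^2=\Lambda t-2\pi\int_0^t|k|^2d\sigma. \tag{S3}
$$

In particular $0\le A\le\Lambda t$.

A change $\delta z$ alters $k$ by at most $C(t)\int_0^t|\delta z|$, with $C(t)$ locally bounded. Picard iteration of Eq. (S3) thus gives a unique global solution of Eqs. (1) and (2), which is continuous in $\eta_0$ and $\zeta$.

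For real $x$ define

$$
Q=1-|a|^2-|b|^2,\qquad B=\int Q\,dx,\qquad S=\|b\|^2 .
$$

Then

$$
0\le Q\le1,\qquad A=B+S,\qquad \dot Q=2\eta|b|^2,\qquad \dot B=2\eta S. \tag{S4}
$$

Equation (1) implies $\|1-a\|\le\frac\Omega2\int_0^t\sqrt S\,ds$. Using $S(s)\le\Lambda s$ gives $\|1-a\|^2\le\Lambda\Omega^2t^3/9$.

Alternatively, Eq. (S4) gives $\int_0^tS\,ds\le B/\gamma_0\le\Lambda t/\gamma_0$. The Cauchy–Schwarz inequality then gives $\|1-a\|^2\le\Lambda\Omega^2t^2/(4\gamma_0)$. Inserting these two bounds into Eq. (S3) proves Eq. (3).

## III. Long-time limit: the second golden rule

We use units with $\Omega=1$ and fix $\zeta$ with $h>0$. Implied constants depend only on $\zeta$. Let

$$
m(t)=\eta_0+hB(t),
$$

which is nondecreasing and satisfies $m\le\eta$.

### A. The linewidth grows without bound

At small $t$, $A=\Lambda t+O(t^3)$ is positive. Since $\dot B\ge2hA(A-B)$, it follows that $B(t)>0$ for all $t>0$.

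Suppose that $B$ stays bounded. For $t\ge1$ we have $\eta\ge hB(1)>0$, so Eq. (S4) gives $\int_1^\infty S\,dt<\infty$.

The propagator of Eq. (1) from $s$ to $t$ is a contraction for each real $x$. By Eq. (S3), applied from time $s$, its $a\to b$ element has squared $L^2$ norm at most $\Lambda(t-s)$. Therefore

$$
\|b(t)\|\le\|b(s)\|+\sqrt{\Lambda(t-s)} .
$$

Together with the integrability of $S$, this makes $S$ bounded. Hence $A$ and $z$ are bounded too.

Now fix $x$. Since $Q\le1$, we have $\int_1^\infty|b|^2dt<\infty$. As $\dot b$ is bounded, $b\to0$, and so $\dot a\to0$. Integrating the equation for $b$ over $[t,t+1]$ then gives $a\to0$.

Thus $Q\to1$ for every $x$, and monotone convergence gives $B\to\infty$. This contradicts the supposition, so $B$ is unbounded.

It follows that $m(t)\to\infty$ uniformly in $\eta_0$. To see this, fix a level $M$. For $\eta_0\ge M$ there is nothing to prove. On the compact set $0\le\eta_0\le M$, the function $m$ is continuous in $\eta_0$ and nondecreasing in $t$, so it exceeds $M$ after a common time.

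### B. Reduction to a rate equation

Let $U(t,s)=\exp[-i\int_s^t(x-z)]$ and $K=\int_{t_0}^tU(t,s)\,ds$. In Duhamel's formula for $b$, substitute $a(s)=a(t)+\frac i2\int_s^tb$. This gives

$$
b(t)=U(t,t_0)\,b(t_0)-\frac i2\,a(t)K+r\int_{t_0}^tds\,U(t,s)\int_s^tb(s')\,ds'. \tag{S5}
$$

With $m_0=m(t_0)$ we have $|U(t,s)|\le e^{-m_0(t-s)}$, and Plancherel's theorem gives $\|K\|^2\le\pi/m_0$. Hence

$$
\|b(t)\|\le e^{-m_0(t-t_0)}\|b(t_0)\|+\frac12\sqrt{\frac\pi{m_0}}+\frac r{m_0^2}\sup_{[t_0,t]}\|b\|. \tag{S6}
$$

First choose $t_0$, independently of $\eta_0$, such that $m_0\ge1$. Taking the supremum in Eq. (S6) shows that $\|b\|$ is uniformly bounded.

Next choose $t_0=t-1$. Equation (S6) gives $S(t)=O(1/m(t-1))$, which tends to zero. Since $\dot m=2h(m+hS)S=o(m)$, we have $m(t-1)/m(t)\to1$. At large $t$, therefore,

$$
S=O(1/m),\qquad \dot B=O(1).
$$

Put $z_*=i\eta_0+\zeta B(t)$, so that $\operatorname{Im}z_*=m$. For $s\in[t-1,t]$ we have $z(s)-z_*=O(1)$. It follows that, for $0\le\tau\le1$,

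$$
\left|e^{i\int_{t-\tau}^tz}-e^{iz_*\tau}\right|=O\!\left(\tau e^{-m\tau/2}\right).
$$

Plancherel's theorem then gives $\|K+i/(x-z_*)\|=O(m^{-3/2})$. The first and last terms of Eq. (S5) are $O(m^{-2})$ in norm. Thus

$$
\left\|b+\frac{a}{2(x-z_*)}\right\|=O(m^{-3/2}),
$$

and each of the two terms on the left has norm $O(m^{-1/2})$.

Insert this into $\dot Q=2\eta|b|^2$, using $\eta=m+hS$ and $|a|^2=1-Q-|b|^2$. We obtain

$$
\dot Q=W(1-Q)+e,\qquad W=2r\operatorname{Im}\frac1{x-z_*},\qquad \|e\|_1=O(1/m). \tag{S7}
$$

The Lorentzian $W$ has area $\Lambda$ and half-width $m\ge hB$.

### C. Linear growth

Among all functions with $0\le Q\le1$ and $\int Q\,dx=B$, the integral $\int WQ\,dx$ is largest when $Q=1$ on an interval of length $B$ centered on the peak of $W$. Hence

$$
\int WQ\,dx\le\frac{2\Lambda}\pi\arctan\frac1{2h}.
$$

Integrating Eq. (S7) over $x$ gives, uniformly in $\eta_0$ as $t\to\infty$,

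$$
\frac{2\Lambda}\pi\arctan(2h)-o(1)\le\dot B\le\Lambda+o(1). \tag{S8}
$$

So at large $t$, $B$ lies between two positive multiples of $t$.

### D. The limiting rate

Now let $t/t_\times\to\infty$. By Eq. (S8), $\eta_0/B\to0$. We may therefore replace $W$ by $2r\operatorname{Im}[1/(x-\zeta B)]$, at an $L^1$ cost $O(\eta_0/B)$ that we absorb into $e$. The new $W$ is bounded by $2r/(hB)$.

Define $v(t)=2r/\dot B$. Let $u_+$ and $u_-$ be its upper and lower limits as $t/t_\times\to\infty$, taken over all $\eta_0$. By Eq. (S8), both are finite and positive.

Given a small $\varepsilon>0$, choose $M$ such that for all $t\ge t_1\equiv Mt_\times$,

$$
u_--\varepsilon\le v\le u_++\varepsilon,\qquad \|e\|_1\le\varepsilon .
$$

Write $B_1=B(t_1)$, and take $t\ge t_1/\varepsilon$, so that $B_1=O(\varepsilon B)$. Solving the linear equation (S7) from $t_1$ gives

$$
\|1-Q-e^{-E}\|_1\le B_1+\varepsilon t=O(\varepsilon B), \tag{S9}
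$$

where

$$
E=\int_{t_1}^tW\,ds=\int_{B_1}^{B}v\,\operatorname{Im}\frac1{x-\zeta B'}\,dB' .
$$

The function $\ell$ of Eq. (6) satisfies

$$
\ell(x/B)=\int_0^B\operatorname{Im}\frac1{x-\zeta B'}\,dB',\qquad \int\ell(y)\,dy=\pi. \tag{S10}
$$

Consequently

$$
(u_--\varepsilon)\left[\ell(x/B)-\ell(x/B_1)\right]\le E\le(u_++\varepsilon)\,\ell(x/B). \tag{S11}
$$

The term $\ell(x/B_1)$ has $L^1$ norm $\pi B_1=O(\varepsilon B)$.

Insert Eqs. (S9) and (S11) into $\dot B=\int[W(1-Q)+e]\,dx$. Because $W=O(1/B)$, each $L^1$ error of size $O(\varepsilon B)$ contributes $O(\varepsilon)$. With

$$
G(u)=\int\operatorname{Im}\frac1{y-\zeta}\;e^{-u\ell(y)}\,dy,
$$

we find

$$
G(u_++\varepsilon)-O(\varepsilon)\le\frac1v\le G(u_--\varepsilon)+O(\varepsilon).
$$

Taking the lower and upper limits and then $\varepsilon\to0$ yields

$$
u_+G(u_+)\le1\le u_-G(u_-). \tag{S12}
$$

Let $F(u)=\int(1-e^{-u\ell})\,dy$. By Eq. (S10),

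$$
1-e^{-u\ell(x/B)}=\int_0^Bu\operatorname{Im}\frac1{x-\zeta B'}\;e^{-u\ell(x/B')}\,dB' .
$$

Integrating over $x$ gives $F(u)=uG(u)$.

The function $F$ is strictly increasing, so Eq. (S12) forces $u_+\le u_-$. Thus $v$ converges to the unique $u$ with $F(u)=1$. Since $A=B+o(1)$, we conclude that $A/t\to2r/u=\Lambda/(\pi u)$, which proves Eqs. (5) and (6).

The inequality $1=F(u)<u\int\ell\,dy=\pi u$ gives $\Phi<1$, and Eq. (S8) gives $\Phi\ge\frac2\pi\arctan(2h)$. Equations (S9) and (S11) also give the profile:

$$
n(By,t)\to1-e^{-u\ell(y)}\quad\text{in }L^1(dy). \tag{S13}
$$

## IV. Evaluation of $\Phi$

For $g=0$, $\ell(y)=(2h)^{-1}\ln(1+h^2/y^2)$. Set $\nu=u/(2h)$, integrate by parts, and substitute $p=y^2/(y^2+h^2)$:

$$
F=2h\nu\int_0^1p^{\nu-1/2}(1-p)^{-1/2}\,dp=2\sqrt\pi\,h\,\frac{\Gamma(\nu+\frac12)}{\Gamma(\nu)} .
$$

The conditions $F=1$ and $\Phi=1/(2\pi h\nu)$ give Eq. (7). They also show that $\Phi\to0$ as $h\to0$.

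For $g\ne0$ and $h\to0$, $\ell$ tends to $\pi/|g|$ between $0$ and $g$, and to zero outside. The limit has the same integral $\pi$, so the convergence holds in $L^1$. Hence

$$
F(u)\to|g|\left(1-e^{-\pi u/|g|}\right).
$$

For $|g|>1$, the root of $F=1$ tends to $-(|g|/\pi)\ln(1-1/|g|)$. For $|g|\le1$ it diverges. This proves Eq. (8).

## V. Logarithmic transfer and the Rabi threshold

### A. Trace identity

By Eqs. (S1) and (S2), $a$ is entire in $x$. In the closed lower half plane it is bounded by one and tends to one at infinity, so it has finitely many zeros there. For $y>0$, the Poisson–Jensen formula gives

$$
\ln|a(-iy)|=\frac1\pi\int\frac{y\ln|a(x)|}{x^2+y^2}\,dx+\sum_j\ln\left|\frac{-iy-x_j}{-iy-x_j^*}\right| .
$$

Equation (S2) gives $a(-iy)=1-rt/y+o(1/y)$. Multiply by $y$ and let $y\to\infty$, using monotone convergence in the integral:

$$
-\int\ln|a|^2\,dx=\Lambda t-4\pi\sum_j|\operatorname{Im}x_j| .
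$$

This is Eq. (9).

At $t=0$ there are no zeros, and on bounded time intervals $a\to1$ at infinity uniformly. By the argument principle, the first zero can therefore enter only through the real axis.

### B. Absence of zeros for $\Omega\le\gamma_0/2$

In this case $\eta-\operatorname{Im}x\ge\Omega$ throughout the closed lower half plane. Let $Y=|a|^2-|b|^2$, with $Y(0)=1$. Combine Eq. (S1) with $\partial_t|a|^2\ge-\Omega|a||b|$. As long as $Y>0$,

$$
\dot Y\ge-2\Omega|b|\,(|a|-|b|)\ge-\Omega Y .
$$

Hence $Y\ge e^{-\Omega t}>0$, and $a$ never vanishes. This proves the first line of Eq. (10).

### C. Sharpness

Take $\zeta=0$, $\Omega>\gamma_0/2$ and $x=-iy$. Then

$$
\ddot a+(\eta_0+y)\dot a+ra=0,
$$

which is underdamped for $0\le y<\Omega-\eta_0$. The time $T(y)$ of its first zero is continuous in $y$ and diverges as $y\to\Omega-\eta_0$.

For every $t>T(0)$ there is thus a zero with $y>0$, and $\tilde\alpha<\lambda t$. By Hurwitz's theorem, at any such fixed $t$ the zero persists for small $|\zeta|$. The threshold therefore tends to $\Omega=\gamma_0/2$ as $\zeta\to0$.

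### D. Long times at any drive

Along any sequence with $t/t_\times\to\infty$, Eq. (S13) and Fatou's lemma give

$$
\liminf\frac1B\int-\ln(1-n)\,dx\ge u\int\ell\,dy=\pi u .
$$

Since $B/t\to\Lambda/(\pi u)$, this means $\liminf\tilde\alpha/\lambda t\ge1$. Equation (9) supplies the opposite inequality, which proves the second line of Eq. (10).

## VI. Mean-field estimate of $g$ at unitarity

This estimate is uncontrolled and is not used in the proofs. In BCS theory,

$$
\omega_k=\xi_k+E_k,\qquad \xi_k=\epsilon_k-\mu,\qquad E_k=\sqrt{\xi_k^2+\Delta^2}.
$$

Let $\rho=k_{\mathrm F}^3/(3\pi^2)$ be the total density and $\Xi(\mu,\Delta)$ the grand-potential density. Transfer a density $\rho_{\mathrm o}$ of atoms, leaving the quasiparticles in the shell $k$. The energy density is the stationary value of $\Xi+\mu\rho+\rho_{\mathrm o}\omega_k$ with respect to $\mu$ and $\Delta$. Therefore

$$
\delta\omega_k=-\rho_{\mathrm o}\,\nabla\omega_k^{\mathsf T}\,\mathsf H^{-1}\,\nabla\omega_k,
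$$

where $\mathsf H$ is the Hessian of $\Xi$.

The gap equation makes $\mathsf H$ traceless. At unitarity, $\Xi$ is homogeneous of degree $5/2$, so $\mathsf H\,(\mu,\Delta)^{\mathsf T}=(-3\rho/2,\,0)^{\mathsf T}$. These two facts give

$$
\mathsf H^{-1}=\frac2{3\rho}\begin{pmatrix}-\mu&-\Delta\\-\Delta&\mu\end{pmatrix}.
$$

We also have $\nabla\omega_k=(-1-\xi_k/E_k,\ \Delta/E_k)^{\mathsf T}$. Multiplying $\delta\omega_k/\rho_{\mathrm o}$ by the mode density $k^2/(2\pi^2\,d\omega_k/dk)$ yields

$$
g=\frac k{k_{\mathrm F}}\,\frac{\mu\xi_k-\Delta^2}{E_{\mathrm F}E_k}.
$$

With the mean-field values $\mu=0.59E_{\mathrm F}$ and $\Delta=0.69E_{\mathrm F}$, this gives $g\approx-0.5$ for $0.55\lesssim k/k_{\mathrm F}\lesssim0.85$. The broadening $h$ arises from quasiparticle collisions and lies beyond mean-field theory.
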